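# Heat kernels on incomplete sub-Riemannian manifolds: a sharp small-time bound for arbitrary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul and Norris proved two small-time upper bounds for heat kernels on an incomplete sub-Riemannian manifold. One requires a horizontal drift, and the other a bounded horizontal drift. We prove a single bound, valid for every smooth drift, that contains and strengthens both. Its exponent is a distance in which travel near an end of the manifold is discounted by the factor $\cos\omega$, where $\omega$ is the angle of the numerical range of the generator at that end. This factor is optimal for every $\omega$. We also determine, on every manifold, exactly which pairs of points satisfy Varadhan's formula for all drifts. At every other pair, for a generic drift, $t\log p(t,x,y)$ has no limit, and we compute its upper and lower limits.

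## 1. Introduction

### 1.1 Setting

Let $M$ be a connected smooth manifold without boundary. Let $X_1,\dots,X_m$ be smooth bracket-generating vector fields, let $X_0$ be any smooth vector field, and put
$$L=\tfrac12\sum_{\ell=1}^mX_\ell^2+X_0,\qquad \nabla f=(X_1f,\dots,X_mf).$$
The sub-Riemannian distance $d$ need not be complete. Put $d(x,\infty)=\sup_K d(x,M\setminus K)$, where $K$ ranges over compact sets.

Unless stated otherwise, a path is a $d$-Lipschitz map $\gamma:[0,1]\to M$. Its *minimal control* is the pointwise shortest $h$ with $\dot\gamma=\sum h_\ell X_\ell(\gamma)$. Its metric speed is $|\dot\gamma|=|h|$ [1, Chapter 3].

A *smooth measure* has a smooth positive density in charts. For such a measure $\mu$, define $\Delta_\mu$ by $\int g\,\Delta_\mu f\,d\mu=-\int\nabla f\cdot\nabla g\,d\mu$ for test functions $f,g$. Fix a smooth measure $\nu$. For a smooth 1-form $\beta$ write
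$$L^\beta=\tfrac12\Delta_\nu+b\cdot\nabla,\qquad b=(\beta(X_1),\dots,\beta(X_m)).$$

Let $Z$ be the $L$-diffusion, killed at explosion, and let $p(t,x,y)$ be its density with respect to $\nu$. For a nonempty closed set $A$, let $p_{M\setminus A}$ be the Dirichlet kernel of $M\setminus A$, extended by zero. Put
$$p(t,x,A,y)=p(t,x,y)-p_{M\setminus A}(t,x,y),\qquad d(x,A,y)=\inf_{z\in A}\{d(x,z)+d(z,y)\}.$$
For $A=M$ these are $p(t,x,y)$ and $d(x,y)$. *Varadhan's formula* is
$$\lim_{t\to0}t\log p(t,x,y)=-\tfrac12d(x,y)^2.\tag{V}$$

### 1.2 Known results

On $\mathbb R^n$ with uniformly controlled coefficients, (V) is due to Varadhan [12] in the elliptic case and to Léandre [10] in the hypoelliptic case. Azencott [3] showed that it can fail on an incomplete manifold. In the elliptic case, Hsu [9] proved it under the condition
$$d(x,y)\le d(x,\infty)+d(y,\infty),\tag{H}$$
and gave an example of failure without (H).

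Bailleul and Norris [4, Theorem 1.1] proved the following for $L=L^\beta$, locally uniformly in $x,y\notin A$.

* **(BN-a)** If $M\setminus A$ is relatively compact, then $\limsup_{t\to0} t\log p(t,x,A,y)\le-\frac12(d(x,A)+d(y,A))^2$. There is a corresponding bound for the probability of hitting $A$.
* **(BN-b)** If $\sup_M|b|<\infty$, then $\limsup_{t\to0} t\log p(t,x,A,y)\le-\frac12d(x,A,y)^2$.

They deduced (V) under either (H) or $\sup|b|<\infty$, and a concentration theorem for bridges.

Neel and Sacchelli [11] prove (V) and localization, including for derivatives of $p$, for arbitrary $X_0$ when (H) is strict. Outside that range they also assume $L=L^\beta$ with $b$ bounded.

There are related results for rough coefficients, which our theorems do not subsume. Hino and Matsuura [8] prove a set-to-set form of (V) for suitably small lower-order perturbations of Dirichlet forms. Feng and Zhao [7] prove (V) on $\mathbb R^n$ for a class of critical divergence-free drifts. Arendt and ter Elst [2] prove Davies–Gaffney bounds, with a non-sharp constant, for pointwise sectorial coefficient matrices.

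### 1.3 The main theorem

Let $E\subset M$ be open. Call $\omega\in(0,\pi/2)$ *admissible on $E$* if there are a smooth measure $\mu$ on $E$ and a constant $C\geq 0$ such that
$$|\operatorname{Im}\mathcal E(f)|\le\tan\omega\,\operatorname{Re}\mathcal E(f),\qquad\text{where }\ \mathcal E(f)=\int_E(Cf-Lf)\,\bar f\,d\mu,\tag{1}$$
for all $f\in C_c^\infty(E;\mathbb C)$. Let $\omega(E)$ be the infimum of the admissible angles, with $\omega(E)=\pi/2$ if there are none. It is nondecreasing in $E$. Put $\omega_\infty=\inf_K\omega(M\setminus K)$.

For compact $K$, define
$$c_K=1\ \text{ on }K,\qquad c_K=\cos\omega(E)\ \text{ on each component }E\text{ of }M\setminus K.$$
Then put
$$\delta_K(x,A,y)=\inf_\gamma\int_0^1c_K(\gamma_s)|\dot\gamma_s|\,ds,\qquad \delta_L(x,A,y)=\sup_K\delta_K(x,A,y),$$
where $\gamma$ ranges over paths from $x$ to $y$ that meet $A$.

Define $d_*(x,A,y)$ in the same way, with the indicator $1_K$ in place of $c_K$. Thus $d_*$ depends only on the metric. It is the distance obtained by making travel within each end free.

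We omit $A$ from the notation when $A=M$. The quantity $\delta_K$ increases with $K$. All these functions are 1-Lipschitz in $x$ and in $y$, and $d_*\le\delta_L\le d$.

**Theorem A.** *For every smooth drift $X_0$ and every nonempty closed set $A$,*
$$\limsup_{t\to0}\,t\log p(t,x,A,y)\le-\tfrac12\,\delta_L(x,A,y)^2,$$
*uniformly on compact subsets of $M\times M$.*

The lower bound in (V) always holds; see (4) below. Since $c_K\ge 1_K$ and $c_K\ge\cos\omega(M\setminus K)$, we obtain the following.

**Corollary B.**

(a) *For every drift, $\limsup t\log p(t,x,A,y)\le-\frac12d_*(x,A,y)^2$, locally uniformly. Hence (V) holds uniformly on compact subsets of $\{d_*=d\}$.*

(b) *For every drift, $\limsup t\log p(t,x,A,y)\le-\frac12\cos^2(\omega_\infty)\,d(x,A,y)^2$, locally uniformly. If $\omega_\infty=0$, then (V) holds locally uniformly on $M\times M$.*

**Comparison with (BN-a).** A path from $x$ to $y$ either stays in $K$ or has length at least $d(x,M\setminus K)+d(y,M\setminus K)$ inside $K$. Hence
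$$d_*(x,A,y)\ge\min\{d(x,A,y),\ d(x,\infty)+d(y,\infty)\}.\tag{2}$$
So part (a) contains (BN-a), and (H) implies $d_*(x,y)=d(x,y)$.

The converse is false. On the flat cylinder $S^1\times(0,1)$, the points $(q,\frac18)$ and $(q,\frac78)$ have $d_*=d=\frac34$, while the right side of (H) is $\frac14$.

**Comparison with (BN-b).** Suppose that, outside some compact set, $L=L^\beta$ and for every $\varepsilon>0$
$$\int|b|^2|f|^2d\nu\le\varepsilon\int|\nabla f|^2d\nu+C_\varepsilon\int|f|^2d\nu$$
for test functions supported there. Then $\omega_\infty=0$ by Cauchy–Schwarz. This covers bounded $b$. By Hardy's inequality it also covers drifts on a Euclidean half-space or bounded Lipschitz domain that satisfy $|b|\le\varepsilon/\operatorname{dist}(\cdot,\partial M)+C_\varepsilon$ for every $\varepsilon>0$.

Part (b) also applies to drifts that are not horizontal near infinity. If $-\int gLf\,d\nu=\frac12\int(I+S)\nabla f\cdot\nabla g\,d\nu$ for a smooth skew-symmetric matrix field $S$, then the drift involves the brackets $[X_k,X_\ell]$, and $\tan\omega_\infty\le\limsup_{z\to\infty}\|S(z)\|$.

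### 1.4 Optimality, and bridges

Corollary B(a) gives the best possible drift-independent bound for $p(t,x,y)$ on every manifold, even within the class considered in [4]. Give the smooth 1-forms the Fréchet topology of $C^\infty$ convergence on compact sets.

**Theorem C.** *For every $(M,X_1,\dots,X_m,\nu)$ there is a residual, hence dense, set of 1-forms $\beta$ for which the kernel of $L^\beta$ satisfies, for all $x,y\in M$,*
$$\limsup_{t\to0}t\log p(t,x,y)=-\tfrac12d_*(x,y)^2,\qquad\liminf_{t\to0}t\log p(t,x,y)=-\tfrac12d(x,y)^2.$$
*Consequently, (V) holds at $(x,y)$ for every smooth drift if and only if $d_*(x,y)=d(x,y)$.*

If $M$ has one end, then $K$ can be enlarged so that $M\setminus K$ is connected, and (2) is an equality for $A=M$. On every one-ended manifold, therefore, Hsu's condition is necessary as well as sufficient for (V) to hold for all drifts.

The factor $\cos\omega$ is optimal at every intermediate angle.

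**Theorem D.** *Let $0<\omega<\pi/2$, let $M=\{z\in\mathbb R^2:z_2>0\}$, and let*
$$L=\tfrac12\Delta+\frac{\tan\omega}{z_2}\,\partial_1 .$$
*Then $\omega_\infty=\omega$. If $y_1-x_1\ge(x_2+y_2)\cot\omega$, then $t\log p(t,x,y)\to-\frac12\delta_L(x,y)^2$, and*
$$\delta_L(x,y)=\min\{|x-y|,\ (y_1-x_1)\cos\omega+(x_2+y_2)\sin\omega\}.$$

Thus on the half-plane a drift of size $O(1)+o(1/z_2)$ preserves (V), whereas a drift of size $\varepsilon/z_2$ can destroy it, however small $\varepsilon$ is.

Finally, let $\Omega^{x,y}$ be the space of continuous paths from $x$ to $y$, with the uniform topology. Let $\mathbb P_t^{x,y}$ be the law of the bridge of duration $t$, rescaled to $[0,1]$. A path is *minimal* if its energy $I(\gamma)=\int_0^1|\dot\gamma|^2$ equals $d(x,y)^2$.

**Theorem E.** *Suppose $\delta_L(x,M\setminus D,y)>d(x,y)$ for some relatively compact open set $D$, the left side being $\infty$ if $D=M$. Then minimal paths from $x$ to $y$ exist. For every open $\mathcal N\subset\Omega^{x,y}$ containing all of them,*
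$$\limsup_{t\to0}t\log\mathbb P_t^{x,y}(\mathcal N^c)<0.$$
*In particular, if the minimal path is unique, the bridge converges weakly to it.*

By (2) and the comparisons above, this contains both cases of [4, Theorem 1.3].

**Method.** We use exponential weights in the manner of Agmon, Davies and Gaffney, with two weights to handle $A$, as in [4]. Lemma 2 obtains a sharp energy inequality from (1) alone. Lemma 5 joins this inequality on the sectorial ends to a maximum principle on the rest of $M$, where nothing is assumed about the drift.

## 2. Preliminaries

For closed $F$, let $T_F=\inf\{t\ge0:Z_t\in F\}$, with $T_F=\infty$ if $F$ is not reached before explosion. Functionals evaluated at an infinite time are zero. Put
$$T_{A,F}=\inf\{t\ge T_A:Z_t\in F\}.$$
Fix a smooth nondecreasing function $\alpha:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. An *exhaustion function* is a smooth function with compact sublevel sets.

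We use the theorems of Girsanov, Schilder and Freidlin–Wentzell (see [6] for the last two), together with the following facts.

**(F1)** For any smooth drift, (V) holds uniformly on compact subsets of $\{d(x,y)<d(x,\infty)+d(y,\infty)\}$. This is the localized form of Léandre's theorem [10], [11, Theorem 1.2]. We need it only near the diagonal.

**(F2)** Let $F$ be closed, $g$ bounded and Borel, and $q\ge0$ smooth. Then
$$u(z)=\mathbb E_z\Big[e^{-\int_0^{T_F}q(Z_s)ds}g(Z_{T_F})\Big]$$
is smooth on $M\setminus F$ and solves $Lu=qu$ there. This is the Feynman–Kac formula combined with Hörmander's theorem.

**An interior estimate.** For open sets $U'\Subset U\Subset M$ there is a constant $C$, independent of $\theta\in\mathbb R$, such that
$$\sup_{U'}|u|\le C\|u\|_{L^2(U)}\qquad\text{whenever }Lu=\tfrac12\theta^2u\text{ on }U.\tag{3}$$
To see this we use the classical device of adding a variable. The operator $L+\frac12\partial_s^2$ is hypoelliptic on $U\times(-1,1)$. By the closed graph theorem, restriction is a bounded map from its kernel in $L^2$ to $C(\overline{U'}\times\{0\})$. Apply this to $u(z)\cos\theta s$.

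**The lower bound.** Locally uniformly on $M\times M$,
$$\liminf_{t\to0}t\log p(t,x,y)\ge-\tfrac12d(x,y)^2.\tag{4}$$
This is the usual chaining argument. Divide a path of length $l$ from $x$ to $y$ into $n$ equal pieces, so short that (F1) applies near each pair of consecutive division points. In the Chapman–Kolmogorov formula with time steps $t/n$, integrate only over balls of small radius $r$ about these points. This gives the lower bound $-\frac12(l+2nr)^2$, uniformly for endpoints within $r$ of $x$ and $y$. Let $r\to0$ and then $l\to d(x,y)$.

Let $U\ni x$ and $U'\ni y$ be relatively compact open sets of diameter at most $r$. For fixed $\varepsilon>0$, Chapman–Kolmogorov and (4) give, as $t\to0$,
$$\begin{aligned}p((1+\varepsilon)t,x,y)&\ge e^{-(r^2+o(1))/(2\varepsilon t)}\,\mathbb P_x(Z_t\in U'),\\ p((1+2\varepsilon)t,x,y)&\ge e^{-(r^2+o(1))/(\varepsilon t)}\int_U\mathbb P_z(Z_t\in U')\,\nu(dz).\end{aligned}\tag{5}$$

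**Lemma 1.** *Let $F$ be the closed ball with centre $y_0$ and radius $r<\frac12d(y_0,\infty)$. There is a constant $C$ with the following property. If $A\cap F=\emptyset$, or if $A=M$ and $x\notin F$, then*
$$p(t,x,A,y)\le C\,\mathbb P_x(T_{A,F}\le t)\qquad\text{for }t\le1,\ y\in B(y_0,r/2).$$

*Proof.* By (F1) and continuity of $p$, the supremum $C$ of $p(s,z,y)$ over $0<s\le1$, $z\in\partial F$ and $y\in B(y_0,r/2)$ is finite. In both cases $Z_{T_{A,F}}\in\partial F$ when $T_{A,F}<\infty$. For Borel $Y\subset B(y_0,r/2)$, the strong Markov property gives
$$\int_Yp(t,x,A,y)\,\nu(dy)=\mathbb P_x(T_A\le t,\ Z_t\in Y)\le C\nu(Y)\,\mathbb P_x(T_{A,F}\le t).$$
The integrand is continuous on $B(y_0,r/2)$, so the pointwise bound follows. ∎

## 3. An energy inequality for sectorial operators

The next proof tests (1) on a function whose phase is the logarithm of the weight. Test functions with logarithmic phase are also used in the theory of $L^p$-dissipativity [5].

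**Lemma 2.** *Suppose (1) holds on $E$. Let $u,\Phi\ge0$ be smooth on $E$, with $Lu\ge\lambda u$ and with $\Phi u$ compactly supported. Then*
$$2(\lambda-C)\cos^2\omega\int\Phi^2u^2\,d\mu\le\int|\nabla\Phi|^2u^2\,d\mu.$$

*Proof.* All integrals are with respect to $\mu$. Write $L=\frac12\Delta_\mu+V$, where $V$ is a smooth real vector field. Put $\tau=\tan\omega$ and $f=\Phi u$. For real smooth $\varphi$,
$$\mathcal E(fe^{i\tau\varphi})=\mathcal E(f)+\frac{\tau^2}2\int f^2|\nabla\varphi|^2-i\tau\int f^2V\varphi .$$
So (1), after division by $\tau$, gives
$$\Big|\int f^2V\varphi\Big|\le\mathcal E(f)+\frac{\tau^2}2\int f^2|\nabla\varphi|^2.$$
Take $\varphi=\log(\Phi+\varepsilon)$ and let $\varepsilon\to0$. This yields
$$\Big|\int u^2\Phi\,V\Phi\Big|\le\mathcal E(f)+\frac{\tau^2}2\int u^2|\nabla\Phi|^2.\tag{6}$$

We have the identities
$$\nabla u\cdot\nabla(\Phi^2u)=|\nabla f|^2-u^2|\nabla\Phi|^2,\qquad \Phi^2u\,Vu=fVf-u^2\Phi\,V\Phi.$$
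Using $Lu\ge\lambda u$, integrating by parts, and applying (6), we get
$$\begin{aligned}(C-\lambda)\int f^2&\ge\int(Cu-Lu)\Phi^2u\\&=\mathcal E(f)-\frac12\int u^2|\nabla\Phi|^2+\int u^2\Phi\,V\Phi\ \ge\ -\frac{1+\tau^2}2\int u^2|\nabla\Phi|^2 .\end{aligned}$$
Since $1+\tau^2=\cos^{-2}\omega$, the lemma follows. ∎

The next lemma lets us apply this inequality with no boundary regularity and no integrability at infinity.

**Lemma 3.** *Let $F$ be closed, $g:F\to[0,1]$ Borel, $\lambda>0$, and $u(z)=\mathbb E_z[e^{-\lambda T_F}g(Z_{T_F})]$. There are smooth functions $u_n$ on $M\setminus F$, each vanishing outside a compact subset of $M$, such that*
$$0\le u_n\le u,\qquad Lu_n\ge\lambda u_n,\qquad u_n\to u\ \text{ pointwise}.$$

*Proof.* Let $\rho$ be an exhaustion function. Put $\phi=e^{-\rho}$ and $q=1+(L\phi/\phi)^2$, so that $L\phi\le q\phi$. Choose nonzero $\chi_n\in C_c^\infty(M;[0,1])$, eventually equal to 1 on each compact set, and put
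$$\tilde u_n(z)=\mathbb E_z\Big[\exp\Big(-\int_0^{T_F}\big(\lambda+(1-\chi_n)q\big)(Z_s)\,ds\Big)(\chi_ng)(Z_{T_F})\Big].$$
Then $0\le\tilde u_n\le u$, and $\tilde u_n\to u$ by dominated convergence. By (F2), $L\tilde u_n\ge\lambda\tilde u_n$ off $F$.

A trajectory contributes to $\tilde u_n$ only if it reaches $Q_n=\operatorname{supp}\chi_n$ by time $T_F$. Until it reaches $Q_n$, it is killed at rate at least $q$. Since $e^{-\int_0^tq(Z_s)ds}\phi(Z_t)$ is a nonnegative supermartingale,
$$\tilde u_n\le\phi/\min_{Q_n}\phi.$$
Thus $\tilde u_n$ tends to zero at infinity.

Let $j_n(r)=\int_0^r\alpha(ns)\,ds$ for $r\ge0$. This function is convex, vanishes near $0$, and satisfies $r-1/n\le j_n(r)\le r$ and $rj_n'(r)\ge j_n(r)$. Put $u_n=j_n(\tilde u_n)$. Then $Lu_n\ge j_n'(\tilde u_n)L\tilde u_n\ge\lambda u_n$, and the other properties follow at once. ∎

## 4. Proof of Theorem A

### 4.1 Weights

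Fix a nonempty compact set $K$ and a number $\kappa\in(0,1)$. Choose an exhaustion function $\rho$ that is negative on $K$ and has $0$ as a regular value.

The manifold $\{\rho\ge0\}$ has compact boundary. As $M$ is connected, it has finitely many components $N_i$. Each $N_i$ is closed in $M$ and lies in a component $E_i$ of $M\setminus K$. Put
$$c_i=\cos\omega(E_i),\qquad G=\bigcup_{c_i>0}N_i,\qquad H=\bigcup_{c_i=0}N_i.$$

When $c_i>0$, choose $\omega_i,\mu_i,C_i$ satisfying (1) on $E_i$, with $\cos\omega_i\ge\kappa c_i$. The $N_i$ are disjoint closed sets, so there is a smooth measure $\mu$ on $M$ that equals $\mu_i$ on each $N_i\subset G$. In this section all $L^2$ norms refer to $\mu$.

A *weight* is a smooth function $\psi$ such that
$$|\nabla\psi|\le\kappa^2\ \text{ on }M,\qquad|\nabla\psi|\le\kappa^2c_i\ \text{ on each }N_i.$$
By Chow's theorem, a weight is constant on each component of $H$.

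**Lemma 4.** *Suppose $|w(z)-w(z')|\le\delta_K(z,z')$ for all $z,z'$. For each $\varepsilon>0$ there is a weight $\psi$ with $|\psi-\kappa^3w|\le\varepsilon$ on $M$.*

*Proof.* We use Friedrichs' mollification argument. Take a locally finite cover by connected, relatively compact charts $U_j$, each contained in $\{\rho<0\}$ or in $M\setminus K$. Take a subordinate partition of unity $(\pi_j)$. Put $a_j=\sup_{U_j}c_K$, so that $a_j=c_i$ whenever $U_j$ meets $N_i$.

Let $Y=\sum h_\ell X_\ell$, where $h$ is a constant unit vector. The continuous function $w$ is $a_j$-Lipschitz along integral curves of $Y$ in $U_j$. Hence $|Yw|\le a_j$ there, in the sense of distributions. For a standard mollifier $J_s$ in the chart,
$$Y(w*J_s)(z)-((Yw)*J_s)(z)=\int\big(w(z')-w(z)\big)\operatorname{div}_{z'}\big[(Y(z')-Y(z))J_s(z-z')\big]\,dz'.$$
The divergence is bounded in $L^1$ and supported in $|z'-z|\le s$. So the right side tends to zero as $s\to0$, locally uniformly in $z$ and uniformly in $h$.

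Given $\varepsilon'>0$, we can therefore choose mollifications $w_j$, $j\ge1$, such that on $\operatorname{supp}\pi_j$
$$|\nabla w_j|\le a_j+\varepsilon',\qquad |w_j-w|\,(1+|\nabla\pi_j|)\le2^{-j}\varepsilon'.$$
If $a_j=0$, then $w$ is constant on $U_j$ and $w_j=w$.

Put $\tilde w=\sum\pi_jw_j$. Then $|\tilde w-w|\le\varepsilon'$ and
$$\nabla\tilde w=\sum\pi_j\nabla w_j+\sum(w_j-w)\nabla\pi_j.$$
So $|\nabla\tilde w|$ is at most $1+2\varepsilon'$ on $M$, at most $c_i+2\varepsilon'$ on $N_i$, and zero on $H$. There are only finitely many $c_i$, so $\psi=\kappa^3\tilde w$ works for small $\varepsilon'$. ∎

### 4.2 Propagation of exponential bounds

Write $a_\theta\lesssim b_\theta$ if, for every $\varepsilon>0$, we have $a_\theta\le e^{\varepsilon\theta}b_\theta$ for all large $\theta$. Call a family of nonnegative functions $v_\theta$ *tame* if
$$\|v_\theta\|_{L^2(G)}\lesssim1\qquad\text{and}\qquad\sup_{H\cup Q}v_\theta\lesssim1\ \text{ for every compact }Q.$$
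We usually drop the subscript $\theta$.

**Lemma 5.** *Let $F$ be closed, let $g_\theta:F\to[0,1]$ be Borel, and let $\psi$ be a weight. Put*
$$u(z)=\mathbb E_z\big[e^{-\theta^2T_F/2}g_\theta(Z_{T_F})\big],\qquad v=e^{\theta\psi}u.$$
*Let $\chi:M\to[0,1]$ be smooth and vanish on a neighbourhood of $F$, with $|\nabla\chi|$ bounded. If $v1_{\{\chi<1\}}$ is tame, then $v$ is tame.*

*Proof.* For $j=1,2$ put $M_j=H\cup\{\rho\le j\}$. Let
$$S=1+\sup_{M_1}v.$$
This is finite for each $\theta$, because $u\le1$ and $\psi$ is bounded on $M_1$.

*Step 1: $\|v\|_{L^2(G)}\lesssim S$.*

Fix $N_i\subset G$. Put $\eta=1_{N_i}\alpha(\rho)$ and $\Phi=\chi\eta e^{\theta\psi}$. Then $\Phi$ is smooth, its support lies in $N_i\setminus F$, and
$$|\nabla\Phi|\le\kappa\theta\cos\omega_i\,\Phi+|\nabla(\chi\eta)|\,e^{\theta\psi}.$$
Apply Lemma 2 on $E_i\setminus F$, with $\lambda=\theta^2/2$, to $\Phi$ and the functions $u_n$ of Lemma 3. For large $\theta$ this gives
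$$\big(\sqrt{\theta^2-2C_i}-\kappa\theta\big)\cos\omega_i\,\|\Phi u_n\|_2\le\big\||\nabla(\chi\eta)|\,v\big\|_2 .$$
The coefficient on the left exceeds 1 for large $\theta$.

The function $|\nabla(\chi\eta)|$ is bounded and vanishes outside
$$N_i'=N_i\cap(\{\chi<1\}\cup\{\rho\le1\}).$$
By the hypothesis and the compactness of $\{\rho\le1\}$, we have $\|v\|_{L^2(N_i')}\lesssim S$. Fatou's lemma now gives $\|\chi\eta v\|_2\lesssim S$. Since $\chi\eta=1$ on $N_i\setminus N_i'$, Step 1 follows.

*Step 2: $\sup_Qv\lesssim S$ for every compact $Q$.*

On $Q\cap\{\chi<1\}$ this holds by hypothesis. The set $Q\cap\{\chi=1\}$ is compact and disjoint from $F$. Given $\varepsilon>0$, cover it by finitely many open sets $U'$, where $U'\Subset U\Subset M\setminus F$ and $\psi$ oscillates by at most $\varepsilon$ on $U$. By (F2) and (3),
$$\sup_{U'}v\le Ce^{\varepsilon\theta}\|v\|_{L^2(U)}.$$
Since $M=M_1\cup G$, Step 1 gives $\|v\|_{L^2(U)}\lesssim S$. As $\varepsilon$ is arbitrary, Step 2 follows.

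*Step 3: $S\lesssim1$.*

The smooth function $\xi=1_G\,\alpha(\rho-1)$ vanishes on $M_1$ and equals 1 on the compact set $\Sigma=G\cap\{\rho=2\}$. Fix $\varepsilon_0>0$ so small that $\phi=\psi-\varepsilon_0\xi$ satisfies $|\nabla\phi|\le\kappa$. Put $h=e^{-\theta\phi}$.

The function $L\phi$ is bounded on $M_2$, because $\{\rho\le2\}$ is compact and $\phi$ is constant on each component of $H$. Hence, for large $\theta$,
$$Lh=\big(\tfrac12\theta^2|\nabla\phi|^2-\theta L\phi\big)h\le\tfrac12\theta^2h\qquad\text{on }M_2 .$$

Start $Z$ at $z\in M_1$ and let $\sigma=T_{F\cup\Sigma}$. Until time $\sigma$ or explosion, $Z$ stays in $M_2$. The strong Markov property and the supermartingale inequality for $h$ give
$$u(z)=\mathbb E_z\big[e^{-\theta^2\sigma/2}u(Z_\sigma)\big]\le h(z)\sup_{(F\cap M_2)\cup\Sigma}\frac uh .$$
Since $u/h=e^{-\varepsilon_0\theta\xi}v$, we obtain
$$S\le1+\sup_{F\cap M_2}v+e^{-\varepsilon_0\theta}\sup_\Sigma v .$$
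The second term is $\lesssim1$ by hypothesis. By Step 2, the third is at most $S/2$ for large $\theta$. As $S$ is finite, $S\lesssim1$.

Together, the three steps show that $v$ is tame. ∎

### 4.3 Hitting probabilities and the heat kernel

**Proposition 6.** *For nonempty compact sets $Q,F$ and a nonempty closed set $A$,*
$$\limsup_{t\to0}\,t\log\sup_{x\in Q}\mathbb P_x(T_{A,F}\le t)\le-\tfrac12\min_{x\in Q,\,y\in F}\delta_L(x,A,y)^2 .$$

*Proof.* We may assume that the minimum is positive. Let $0<R<\min_{Q\times F}\delta_L(\cdot,A,\cdot)$. By Dini's theorem there is a compact $K$ with $\delta_K(\cdot,A,\cdot)\ge R$ on $Q\times F$. Use this $K$, and any $\kappa\in(0,1)$, in §4.1.

The functions
$$w_1(z)=\inf_{y\in F}\delta_K(z,y),\qquad w_2(z)=\inf_{a\in A}\{\delta_K(z,a)+w_1(a)\}$$
are 1-Lipschitz for $\delta_K$. They satisfy $w_1=0$ on $F$, $w_2=w_1$ on $A$, and $w_2\ge R$ on $Q$.

Take $\varepsilon>0$ with $R':=\kappa^3R-7\varepsilon>0$. By Lemma 4 there are weights $\psi_1,\psi_2$ with $|\psi_j-\kappa^3w_j+3j\varepsilon|\le\varepsilon$. Then
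$$\psi_1<0\ \text{ on }F,\qquad\psi_2\le\psi_1-\varepsilon\ \text{ on }A,\qquad\psi_2\ge R'\ \text{ on }Q.$$

First let $u^{(1)}(z)=\mathbb E_z[e^{-\theta^2T_F/2}]$. Choose a cutoff $\chi$ vanishing near $F$, with $1-\chi$ compactly supported in $\{\psi_1<0\}$. On the relatively compact set $\{\chi<1\}$ we have $e^{\theta\psi_1}u^{(1)}\le1$. By Lemma 5, $e^{\theta\psi_1}u^{(1)}$ is tame.

Next let
$$u^{(2)}(z)=\mathbb E_z\big[e^{-\theta^2T_{A,F}/2}\big]=\mathbb E_z\big[e^{-\theta^2T_A/2}u^{(1)}(Z_{T_A})\big].$$
Since $T_{A,F}\ge T_F$, we have $u^{(2)}\le u^{(1)}$. The cutoff $\chi=\alpha(1+(\psi_2-\psi_1)/\varepsilon)$ has bounded gradient and vanishes near $A$. Where $\chi<1$ we have $\psi_2<\psi_1$, and hence $e^{\theta\psi_2}u^{(2)}\le e^{\theta\psi_1}u^{(1)}$. Lemma 5, applied to the closed set $A$, shows that $e^{\theta\psi_2}u^{(2)}$ is tame.

In particular $\sup_Qu^{(2)}\lesssim e^{-\theta R'}$. Markov's inequality gives
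$$\mathbb P_x(T_{A,F}\le t)\le e^{\theta^2t/2}u^{(2)}(x).$$
Taking $\theta=R'/t$ bounds the upper limit in the statement by $-R'^2/2$. Now let $\varepsilon\to0$, $\kappa\to1$, and $R\uparrow\min_{Q\times F}\delta_L(\cdot,A,\cdot)$. ∎

Taking $A=M$ and $F=\partial D$, with $D$ relatively compact and open, and using (2), recovers the hitting estimate of [4, Theorem 1.1(a)] for arbitrary drift.

*Proof of Theorem A.* By compactness and the continuity of $\delta_L$, it suffices to show, for each $(x_0,y_0)$, that
$$\limsup_{(t,x,y)\to(0,x_0,y_0)}t\log p(t,x,A,y)\le-\tfrac12\delta_L(x_0,A,y_0)^2.$$

If $y_0\in A$, then $\delta_L(x_0,A,y_0)=\delta_L(x_0,y_0)$. Since $p(t,x,A,y)\le p(t,x,y)$, we may then replace $A$ by $M$. If in addition $x_0=y_0$, the claim follows from (F1).

In the remaining cases either $y_0\notin A$, or $A=M$ and $x_0\ne y_0$. Let $Q$ and $F$ be the closed balls of small radius $r$ about $x_0$ and $y_0$. Apply Lemma 1 and Proposition 6, and let $r\to0$. ∎

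## 5. Proof of Theorem C

The examples of Azencott and Hsu show that a large drift near infinity can create a shortcut. Here we make all such shortcuts occur for one drift.

We use three observations.

* A set of 1-forms is dense if, for every $\beta_0$ and every compact $K$, it contains a form equal to $\beta_0$ on $K$.
* Let $\tau_k$ be the exit times from an exhaustion of $M$ by relatively compact open sets. By Girsanov's theorem, the law of $Z$ stopped at $t\wedge\tau_k$ is continuous in $\beta$ in total variation, uniformly in the starting point.
* The family $\mathcal B$ of balls with centre $z$ in a fixed countable dense set, and with rational radius less than $\frac12d(z,\infty)$, is countable.

By Corollary B(a) and (4), we need only one inequality for each of the two limits.

### 5.1 The upper limit

Fix $U,U'\in\mathcal B$ with centres $x,y$, and put
$$\pi^\beta(t)=\int_U\mathbb P_z^\beta(Z_t\in U')\,\nu(dz)=\sup_k\int_U\mathbb P_z^\beta(Z_t\in U',\ \tau_k>t)\,\nu(dz).$$
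This is lower semicontinuous in $\beta$. Hence
$$\mathcal O_n(U,U')=\big\{\beta:\ t\log\pi^\beta(t)>-\tfrac12d_*(x,y)^2-\tfrac1n\ \text{ for some }t<\tfrac1n\big\}$$
is open. We show that it is dense. Fix $\beta_0$, a compact set $K$, and $\varepsilon>0$.

*Choice of a path.* There is a path $\gamma$ from $x$ to $y$ whose length in $K$ is less than $d_*(x,y)+\varepsilon$. Replace it by a shortest path from $x$ to $y$ within its image. The new path is injective, or constant if $x=y$. By the area formula for curves, its length in $K$ has not increased.

Reparametrize it so that $(1_K(\gamma)+\varepsilon')|\dot\gamma|$ is constant, with $\varepsilon'>0$ small. Its minimal control $h$ is then bounded, and
$$|h_s|\le d_*(x,y)+\varepsilon\qquad\text{for almost every }s\notin J:=\{s:\gamma_s\notin K\}.$$

*Choice of a drift.* Let $\beta'$ range over smooth 1-forms with compact support in $M\setminus K$, and put $b'_\ell=\beta'(X_\ell)$. We claim that $h1_J$ lies in the $L^2$ closure of the functions $b'\circ\gamma$. This is trivial if $\gamma$ is constant.

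Otherwise, let $f\in L^2(J;\mathbb R^m)$ be orthogonal to all these functions. Then
$$\int_J\beta'\Big(\sum_\ell f_\ell(s)X_\ell(\gamma_s)\Big)ds=0\qquad\text{for all }\beta'.$$
Since $\gamma$ is a homeomorphism onto its image, $\sum f_\ell(s)X_\ell(\gamma_s)=0$ for almost every $s\in J$. A minimal control is pointwise orthogonal to every such $f$. This proves the claim.

We can therefore choose $\beta'$ so that $k=h-b'\circ\gamma$ satisfies $\|k\|_{L^2}\le d_*(x,y)+2\varepsilon$.

*The estimate.* The form $\beta_t=\beta_0+\beta'/t$ equals $\beta_0$ on $K$. For the operator $L^{\beta_t}$, the process $Y_s=Z_{ts}$ solves
$$dY=\sum_\ell X_\ell(Y)\circ\big(\sqrt t\,dW^\ell+b'_\ell(Y)\,ds\big)+tX_0(Y)\,ds,$$
where $W$ is a Brownian motion and $X_0$ is the drift field of $L^{\beta_0}$.

Shift $W$ by $t^{-1/2}\int_0^\cdot k$. Under the shifted law, $Y$ converges in probability, as $t\to0$, to the solution of
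$$\dot z=\sum_\ell\big(b'_\ell(z)+k_\ell\big)X_\ell(z),$$
provided this solution exists on $[0,1]$. The solution from $x$ is $\gamma$. So for all starting points in a neighbourhood of $x$, the solution exists on $[0,1]$ and ends in $U'$.

Under the shifted law, the logarithm of the density of the original law is $-\|k\|_{L^2}^2/(2t)$ plus a centred Gaussian variable of variance $\|k\|_{L^2}^2/t$. Consequently
$$\liminf_{t\to0}t\log\pi^{\beta_t}(t)\ge-\tfrac12\big(d_*(x,y)+2\varepsilon\big)^2.$$
For small $\varepsilon$ and then small $t$, we get $\beta_t\in\mathcal O_n(U,U')$. This proves density.

Now let $\beta$ belong to all the sets $\mathcal O_n(U,U')$, and let $x,y\in M$ be arbitrary. Use the second inequality in (5), with balls of $\mathcal B$ shrinking to $x$ and $y$, and then let $\varepsilon\to0$. By continuity of $d_*$,
$$\limsup_{t\to0} t\log p(t,x,y)\ge-\tfrac12d_*(x,y)^2.$$

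### 5.2 The lower limit

Call $\beta$ *good* if it is exact outside a compact set and the $L^\beta$-diffusion does not explode. We have $L^{d\phi}=\frac12\Delta_\mu$ with $\mu=e^{2\phi}\nu$. So a good form has $\omega_\infty=0$, and hence $\delta_{L^\beta}=d$.

*Good forms are dense.* Fix $\beta_0$, a compact set $K$, and an exhaustion function $\rho$. Choose a smooth $\phi$, vanishing near $K$, such that $\mu=e^{2\phi}\nu$ satisfies $\int(1+|\nabla\rho|^2)\,d\mu<\infty$.

The compactly supported functions $1-\alpha(\rho-n)$ tend to 1 in $L^2(\mu)$, and their gradients tend to 0 in $L^2(\mu)$. So 1 belongs to the Dirichlet form domain of $\frac12\Delta_\mu$ and has zero energy. The Dirichlet semigroup therefore preserves 1, and the diffusion does not explode.

Take $\chi\in C_c^\infty(M)$ equal to 1 on $K$. By Girsanov's theorem, $d\phi+\chi\beta_0$ also gives a non-explosive diffusion. This form is good and equals $\beta_0$ on $K$.

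*Semicontinuity.* Let $Q,F$ be closed balls with centres and radii as in $\mathcal B$, and put
$$\Pi^\beta(t)=\sup_{z\in Q}\mathbb P^\beta_z(T_F\le t).$$
This is at most $\sup_Q\mathbb P_z^\beta(T_F\wedge\tau_k\le t)$, which is continuous in $\beta$. The difference between the two is at most $e^t\sup_Q\mathbb E_z^\beta[e^{-\tau_k}]$. At a good form this tends to zero as $k\to\infty$, by (F2) and Dini's theorem. Thus $\Pi^\beta(t)$ is upper semicontinuous in $\beta$ at every good form.

By Proposition 6 with $A=M$, every good form is therefore an interior point of
$$\mathcal V_n(Q,F)=\big\{\beta:\ t\log\Pi^\beta(t)<-\tfrac12d(Q,F)^2+\tfrac1n\ \text{ for some }t<\tfrac1n\big\}.$$
So each of these countably many sets contains a dense open set.

Let $\beta$ belong to all of them, and let $x\ne y$. Choose small disjoint balls $Q,F$ as above, with $x\in Q$ and with $y$ in the open concentric half of $F$. Lemma 1 gives
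$$\liminf_{t\to0} t\log p(t,x,y)\le-\tfrac12d(Q,F)^2.$$
Shrinking the balls gives the bound $-\frac12d(x,y)^2$. The case $x=y$ follows from (F1).

Intersecting the residual sets of §5.1 and §5.2 proves the two formulas. The final assertion of Theorem C follows from them, Baire's theorem and Corollary B(a). ∎

## 6. Proof of Theorem D

**The angle.** For $g\in C_c^\infty((0,\infty);\mathbb C)$ and $k\in\mathbb R$, integration by parts gives
$$0\le\int_0^\infty\Big|g'-\Big(\frac1r-|k|\Big)g\Big|^2dr=\int_0^\infty\Big(|g'|^2+k^2|g|^2-\frac{2|k|}r|g|^2\Big)dr.$$
Taking the Fourier transform in $z_1$, we obtain, for $f\in C_c^\infty(M;\mathbb C)$,
$$\Big|\int z_2^{-1}(\partial_1f)\bar f\,dz\Big|\le\frac12\int|\nabla f|^2dz.$$
The integral on the left is purely imaginary. So (1) holds on $M$ with angle $\omega$, Lebesgue measure and $C=0$. In particular $\omega_\infty\le\omega$.

**A lower bound for $\delta_L$.** Put
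$$\Lambda=(y_1-x_1)\cos\omega+(x_2+y_2)\sin\omega,\qquad K=[-R,R]\times[1/R,R].$$
A path from $x$ to $y$ whose $c_K$-weighted length is less than $|x-y|$ must leave $K$. Its Euclidean length is at most $|x-y|/\cos\omega$, so for large $R$ it can leave only through the bottom side.

Let $a,a'$ be its first and last points on that side. Its weighted length is at least
$$|x-a|+|a-a'|\cos\omega+|a'-y|\ge\Lambda-2/R.$$
Here we projected $a-x$ on $(\cos\omega,-\sin\omega)$ and $y-a'$ on $(\cos\omega,\sin\omega)$. Hence
$$\delta_L(x,y)\ge\min\{|x-y|,\Lambda\}.\tag{7}$$

**A lower bound for $p$.** The function $z_2$ is $L$-harmonic. Under its Doob transform, the second coordinate is a three-dimensional Bessel process. For $U'\Subset M$, the probabilities of $\{Z_t\in U'\}$ before and after the transform are comparable, uniformly in $t$.

After the transform, $Y(s)=Z_{ts}$ satisfies
$$Y(s)=x+\sqrt t\,W(s)+l(s)\,(\tan\omega,1),\qquad l(s)=t\int_0^s\frac{dr}{Y_2(r)},$$
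where $W$ is a planar Brownian motion. For a continuous planar path $k$, put $m(k)=\max_{s\le1}(x_2+k_2(s))^-$, where $r^-=\max\{-r,0\}$. We claim that
$$m(\sqrt tW)\le l(1)\le m(\sqrt tW)+2\sqrt t .$$
The first inequality holds because $Y_2>0$ and $l$ increases. For the second, let $s$ be the last time in $[0,1]$ with $Y_2(s)\le\sqrt t$, or $s=0$ if there is none. Then $l(s)\le m(\sqrt tW)+\sqrt t$ and $l(1)-l(s)\le\sqrt t$.

It follows that $Y(1)=\Gamma(\sqrt tW)+O(\sqrt t)$, with a deterministic error bound, where
$$\Gamma(k)=x+k(1)+m(k)(\tan\omega,1).$$
The map $\Gamma$ is continuous in the uniform norm.

Put
$$m_0=\big(y_1-x_1-(x_2+y_2)\cot\omega\big)\sin\omega\cos\omega,$$
which is nonnegative by hypothesis. Let $k$ start at $0$ and traverse, at constant speed, the segment $(x_2+m_0)(\cot\omega,-1)$ followed by the segment $y_2(\cot\omega,1)$. Then $m(k)=m_0$ and $\Gamma(k)=y$. The length of $k$ is $(x_2+y_2+m_0)/\sin\omega=\Lambda$.

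By Schilder's theorem, $\liminf t\log\mathbb P_x(Z_t\in U')\ge-\Lambda^2/2$ for every neighbourhood $U'$ of $y$. With (5) and (4), this gives
$$\liminf_{t\to0}t\log p(t,x,y)\ge-\tfrac12\min\{|x-y|,\Lambda\}^2.$$
Theorem A and (7) now give both the limit and the formula for $\delta_L$.

Finally, $\cos\omega_\infty\le\delta_L(x,y)/|x-y|$, and the right side tends to $\cos\omega$ as $y_1\to\infty$. Hence $\omega_\infty=\omega$. ∎

## 7. Proof of Theorem E

By Theorem A and (4), the bridge leaves $D$ with probability $O(e^{-c/t})$ for some $c>0$.

Let $\mathcal P$ be the space of continuous paths in $\overline D$ starting at $x$. The energy $I$, taken to be infinite on paths without an $L^2$ control, has compact sublevel sets in $\mathcal P$. Since
$$d(x,M\setminus D,y)\ge\delta_L(x,M\setminus D,y)>d(x,y),$$
minimizing sequences eventually lie in $\mathcal P$. So minimal paths exist.

It remains to estimate the probability of the closed set $\mathcal C=(\mathcal P\cap\Omega^{x,y})\setminus\mathcal N$. This set is disjoint from $\{I\le d(x,y)^2\}$. By compactness of the sublevel sets, there is a small $r\in(0,d(y,\infty))$ such that the closed $2r$-neighbourhood $\mathcal C'$ of $\mathcal C$ in $\mathcal P$ satisfies
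$$\inf_{\mathcal C'}I>d(x,y)^2 .$$

Put $A=M\setminus B(y,r)$, and choose $\varepsilon\in(0,1)$ with $r^2/\varepsilon>d(x,y)^2$. If a path in $\mathcal C$ avoids $A$ during $[1-\varepsilon,1]$, then the same path stopped at time $1-\varepsilon$ lies in $\mathcal C'$. The Markov property therefore gives
$$p(t,x,y)\,\mathbb P_t^{x,y}(\mathcal C)\le\mathbb P_x\big((Z_{t(s\wedge(1-\varepsilon))})_{s\le1}\in\mathcal C'\big)\sup_{z\in\overline D}p(\varepsilon t,z,y)+\sup_{z\in\overline D}p(\varepsilon t,z,A,y).$$

We estimate the three quantities on the right.

* The event involves only paths in the compact set $\overline D$. By the Freidlin–Wentzell upper bound, its probability is at most $\exp(-(\inf_{\mathcal C'}I-o(1))/(2t))$.
* By Theorem A with the closed set $M$, the first supremum is at most $e^{o(1/t)}$.
* By (2), $\delta_L(z,A,y)\ge r$ for all $z$. By Theorem A, the second supremum is at most $\exp(-(r^2-o(1))/(2\varepsilon t))$.

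Both terms thus decay at a rate strictly greater than $d(x,y)^2/2$. Dividing by $p(t,x,y)$ and using (4) completes the proof. ∎
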